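\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,textheight=22cm,textwidth=14.5cm]{geometry}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Vfin}{V_{\mathrm{fin}}}
\newcommand{\Gadm}{\widehat{G}_{\mathrm{adm}}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The trace formula for non-unitary twists\\ by repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Deitmar--Monheim trace formula for a non-unitary representation of a uniform lattice, including the filtration that defines its spectral side. An elementary inequality for traces replaces the spectral theory of non-selfadjoint elliptic operators.
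\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a uniform lattice in a connected semisimple Lie group $G$ with finite center, and let $\chi$ be a finite dimensional representation of $\Gamma$. Right translation defines a representation $R$ of $G$ on $H=L^2(\Gamma\backslash G,\chi)$. For unitary $\chi$ this is a discrete sum of irreducible representations, and computing $\tr R(f)$ in two ways gives Selberg's formula
\begin{equation}\label{intro}
 \sum_{\pi}N_{\Gamma,\chi}(\pi)\tr\pi(f)
 =\sum_{[\gamma]}\vol(\Gamma_\gamma\backslash G_\gamma)\,\mathcal O_\gamma(f)\tr\chi(\gamma).
\end{equation}
The classical proof of discreteness \cite{GGP} uses a symmetric bump function $f$. The operator $R(f)$ is compact and selfadjoint, so it has a non-zero eigenvalue on every subrepresentation on which it does not vanish.

For arbitrary $\chi$ this reasoning breaks down, because a non-zero compact operator need not have any eigenvalue. M\"uller \cite{Mu} proved a trace formula for twisted Laplacians in this setting. Deitmar and Monheim \cite{DM} then proved \eqref{intro} for all $f\in C_c^\infty(G)$, with multiplicities taken from a filtration
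\begin{equation}\label{fil}
 0=V_0\subset V_1\subset V_2\subset\dots,\qquad \overline{\textstyle\bigcup_i V_i}=H,
\end{equation}
by subrepresentations with irreducible admissible quotients. Deitmar \cite{D1} extended the formula to other groups, allowing more general index sets. The main difficulty is to find enough generalized eigenvectors. All three papers obtain them from the resolvent theory of elliptic operators \cite{Sh} and a completeness theorem of Keldysh type \cite[Theorem 4.3]{Ma}. The preprint \cite{D2} proposes a shorter route that assumes only the compactness of the operators $R(f)$. It passes, however, from discreteness of the spectrum to density of the generalized eigenvectors, and compactness does not justify this step (Remark \ref{volterra}).

Here we return to bump functions. If a trace class operator $T$ has no non-zero eigenvalue, then $\tr T^2=0$, and therefore
\[
 \|T^2\|_1\le\|T^*-T\|\,\|T\|_1 .
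\]
A symmetric bump function of small support acts almost selfadjointly on every subquotient of $H$. In the absence of non-zero eigenvalues, each squaring would thus shrink the trace norm by a factor as small as we like, while only doubling the radius of the support. Starting from a very narrow bump, this gives a contradiction (Proposition \ref{key}).

This argument replaces the analysis of the Casimir operator on each $K$-type, the resolvent theory and the theorem of Keldysh. It needs neither the wave equation nor Lidskii's theorem. For the remaining steps we follow \cite{DM}: textbook facts on $(\g,K)$-modules give the filtration in Proposition \ref{filtration}, and the usual unfolding gives the trace formula in Theorem \ref{main}.

The ingredients have classical sources. Deducing completeness from the vanishing of a trace is an idea of Lidskii, see \cite{GK1}. The displayed inequality is a variant of the fact that the real and imaginary parts of a Volterra operator have equal Hilbert--Schmidt norms, see \cite{GK2}. The use of $K$-central bump functions goes back to Harish-Chandra \cite{HC}. The contribution of this note is the iteration in Proposition \ref{key}.

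\section{Preliminaries}

Throughout, $G$ is a connected semisimple Lie group of dimension $d$ with finite center, $K$ is a maximal compact subgroup, $\g$ is the Lie algebra of $G$, and $\z$ is the center of $U(\g_{\mathbb C})$. We fix a uniform lattice $\Gamma$, which may have torsion, and a finite dimensional complex representation $\chi:\Gamma\to\GL(V_\chi)$. The group $G$ is unimodular. We fix a Haar measure and give $X=\Gamma\backslash G$ the quotient measure. We also fix a compact set $D\subset G$ with $\Gamma D=G$.

\begin{definition}
Representations of $G$ are continuous and act on Hilbert spaces. A \emph{subrepresentation} is a closed $G$-stable subspace. A representation $W$ is \emph{admissible} if $K$ acts unitarily with finite dimensional isotypes $W(\tau)$. Its $K$-finite vectors then form a $(\g,K)$-module $W_K$. We write $\Gadm$ for the set of irreducible admissible representations, two being identified if their $(\g,K)$-modules are isomorphic.
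\end{definition}

We denote the operator norm, trace norm and Hilbert--Schmidt norm by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For $T$ of trace class, $S$ bounded and $(e_j)$ orthonormal, one has $\|T\|\le\|T\|_1$ and
\begin{equation}\label{norms}
 \|T^2\|_1\le\|T\|_2^2=\tr T^*T,\quad
 |\tr ST|\le\|S\|\,\|T\|_1,\quad
 \sum_j|(Te_j,e_j)|\le\|T\|_1 .
\end{equation}

\begin{definition}
Sections of the bundle $E=\Gamma\backslash(G\times V_\chi)$ over $X$ are functions $\varphi:G\to V_\chi$ with $\varphi(\gamma x)=\chi(\gamma)\varphi(x)$. Choose a smooth hermitian metric on $E$, that is, a smooth family of hermitian norms $|\cdot|_x$ on $V_\chi$ with $|\chi(\gamma)v|_{\gamma x}=|v|_x$. After averaging, $|v|_{xk}=|v|_x$ for $k\in K$. Let $H=L^2(X,E)$, with
\[
 \|\varphi\|^2=\int_X|\varphi(x)|_x^2\,dx,\qquad R(g)\varphi(x)=\varphi(xg).
\]
For $f\in C_c^\infty(G)$ put $R(f)=\int_Gf(g)R(g)\,dg$.
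\end{definition}

We need two estimates. The first says that $R$ is almost unitary near the identity.

\begin{proposition}\label{almost}
The representation $R$ is continuous and is unitary on $K$. Moreover,
\begin{equation}\label{A}
 \|R(g)^*-R(g^{-1})\|\to0\qquad\text{as } g\to1 .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
 \varepsilon(g)=\sup_{x\in G,\ v\ne0}\left|\frac{|v|^2_{xg^{-1}}}{|v|^2_x}-1\right| .
\]
We may restrict $x$ to $D$ and $v$ to a sphere, so $\varepsilon$ is finite and continuous. It vanishes on $K$. From $\|R(g)\varphi\|^2=\int_X|\varphi(x)|^2_{xg^{-1}}\,dx$ we get $\|R(g)^*R(g)-1\|\le\varepsilon(g)$. Thus $R$ is locally bounded and unitary on $K$, and multiplication by $R(g^{-1})$ on the right gives \eqref{A}. Continuity follows from local boundedness, since $g\mapsto R(g)\varphi$ is continuous for every continuous section $\varphi$.
\end{proof}

For the second estimate, recall that an operator with smooth kernel $k$ on a vector bundle over a closed manifold is of trace class, with trace $\int\tr k(x,x)\,dx$. A proof of this standard fact is in \cite[Section 2]{Mu}.

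\begin{proposition}\label{kernel}
For $f\in C_c^\infty(G)$ the operator $R(f)$ has the smooth kernel
\[
 k_f(x,y)=\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y)\chi(\gamma),
\]
so it is of trace class. For each compact set $B\subset G$ there is a constant $C_B$ such that
\begin{equation}\label{B}
 \|R(f)\|_2\le C_B\sup|f|\qquad\text{if } \operatorname{supp}f\subset B .
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
 R(f)\varphi(x)=\int_Gf(x^{-1}y)\varphi(y)\,dy
 =\int_X\sum_{\gamma\in\Gamma}f(x^{-1}\gamma y)\chi(\gamma)\varphi(y)\,dy,
\]
and the sum is locally finite. For $x,y\in D$ only the finitely many $\gamma\in\Gamma\cap DBD^{-1}$ contribute. Hence the kernel is bounded by a constant times $\sup|f|$, and so is its $L^2$-norm $\|R(f)\|_2$.
\end{proof}

\begin{definition}
A \emph{subquotient} of $R$ is the representation $\pi$ on $W'/W$, where $W\subset W'$ are subrepresentations of $H$.
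\end{definition}

We identify $W'/W$ with $Q=W'\cap W^\perp$. If $P$ is the orthogonal projection onto $Q$, then $\pi(g)=PR(g)|_Q$ and $\pi(f)=PR(f)|_Q$. The map $T\mapsto PT|_Q$ respects adjoints and increases none of the three norms. Hence $\pi(f)$ is of trace class, and \emph{the estimates \eqref{A} and \eqref{B} hold for every subquotient}.

\section{The spectral filtration}

\begin{definition}
A function $f\in C_c^\infty(G)$ is \emph{$K$-central} if $f(kgk^{-1})=f(g)$ for all $k\in K$ and $g\in G$. It is a \emph{bump} if in addition $f\ge0$, $\int_Gf=1$ and $f(g^{-1})=f(g)$.
\end{definition}

Convolution powers of a bump are bumps. Give $G$ the left invariant Riemannian metric defined by an $\Ad(K)$-invariant inner product on $\g$. The distance $|g|$ from $1$ to $g$ satisfies
\[
 |g^{-1}|=|g|=|kgk^{-1}|,\qquad |gh|\le|g|+|h| .
\]
Let $B_r=\{g:|g|\le r\}$. Fix a smooth function $\phi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For small $r$, normalizing $\phi(|g|/r)$ to have integral one gives a bump $f_r$ with
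\begin{equation}\label{bump}
 \operatorname{supp}f_r\subset B_r,\qquad \sup f_r\le\vol(B_{r/2})^{-1}=O(r^{-d}).
\end{equation}

The next proposition is the heart of the proof.

\begin{proposition}\label{key}
For every non-zero subquotient $\pi$ of $R$ there is a bump $f$ with $\tr\big(\pi(f)^2\big)\ne0$.
\end{proposition}

\begin{proof}
Suppose not. Then, by \eqref{norms}, the operator $T=\pi(f)$ of any bump $f$ satisfies
\begin{equation}\label{square}
 \|T^2\|_1\le\tr T^*T=\tr\big((T^*-T)T\big)\le\|T^*-T\|\,\|T\|_1 .
\end{equation}
Fix a unit vector $v$ and put $\eta=2^{-2d-1}$. By \eqref{A} and continuity there is a small $\delta>0$ such that
\[
 \|\pi(g)^*-\pi(g^{-1})\|\le\eta\quad\text{and}\quad\|\pi(g)v-v\|\le\tfrac12
 \qquad\text{for } g\in B_\delta .
\]
Integrating against a bump $f$ supported in $B_\delta$, we obtain
\begin{equation}\label{small}
 \|\pi(f)^*-\pi(f)\|\le\eta\quad\text{and}\quad\|\pi(f)\|_1\ge\|\pi(f)v\|\ge\tfrac12 .
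\end{equation}

Now let $n\ge1$, $r=2^{-n}\delta$ and $T_j=\pi(f_r)^{2^j}$. For $j\le n$, the $2^j$-th convolution power of $f_r$ is a bump supported in $B_\delta$, so \eqref{square} and \eqref{small} apply to $T_j$. Thus $\|T_{j+1}\|_1\le\eta\|T_j\|_1$, and with \eqref{B} and \eqref{bump} we get
\[
 \tfrac12\le\|T_n\|_1\le\eta^{n-1}\|T_1\|_1\le\eta^{n-1}\|\pi(f_r)\|_2^2
 \le C\eta^{n}\,2^{2dn}=C\,2^{-n},
\]
where $C$ does not depend on $n$. This is false for large $n$.
\end{proof}

To produce an eigenvalue we only need the triangular form of a matrix.

\begin{lemma}\label{eigen}
A trace class operator $T$ on a separable Hilbert space with $\tr T^2\ne0$ has a non-zero eigenvalue.
\end{lemma}

\begin{proof}
Otherwise the compact operator $T$ has spectral radius $\rho(T)=0$. Take orthogonal projections $P_n$ of finite rank that increase to the identity. Then $S_n=P_nTP_n$ tends to $T$ in trace norm. For every $m$ we have $\rho(S_n)\le\|S_n^m\|^{1/m}\to\|T^m\|^{1/m}$, so $\rho(S_n)\to0$. Choose an orthonormal basis of the range of $P_n$ in which $S_n$ is triangular, with diagonal entries $\lambda_j$. By \eqref{norms},
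\[
 |\tr S_n^2|\le\sum_j|\lambda_j|^2\le\rho(S_n)\,\|T\|_1\longrightarrow0 .
\]
Hence $\tr T^2=0$, a contradiction.
\end{proof}

\begin{definition}
We write $\Vfin$ for the $(\g,K)$-module of smooth sections of $E$ that are both $K$-finite and $\z$-finite.
\end{definition}

\begin{lemma}\label{root}
If $f$ is a bump and $\lambda\ne0$, then the generalized $\lambda$-eigenspace $F$ of $R(f)$ lies in $\Vfin$.
\end{lemma}

\begin{proof}
Since $R(f)$ is compact, $F$ is finite dimensional. It consists of smooth sections, because $F=R(f)F$. On smooth sections $R(f)$ commutes with $K$, as $f$ is $K$-central, and with $\z$, as $G$ is connected. So $F$ is stable under $K$ and $\z$.
\end{proof}

\begin{proposition}\label{enough}
If $W\ne H$ is a subrepresentation of $H$, then $\Vfin\not\subset W$.
\end{proposition}

\begin{proof}
Let $\pi$ be the representation on $H/W$. By Proposition \ref{key} and Lemma \ref{eigen}, there is a bump $f$ such that $\pi(f)$ has an eigenvalue $\lambda\ne0$. The Riesz decomposition for the compact operator $R(f)$ reads
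\[
 H=F\oplus(R(f)-\lambda)^mH
\]
for some $m\ge1$, where $F\subset\Vfin$ is the generalized $\lambda$-eigenspace. If $F$ were contained in $W$, then $\pi(f)-\lambda$ would be surjective. By the Fredholm alternative it would be injective, which it is not.
\end{proof}

This completes the analysis of the twist. To pass to a filtration we quote classical results of Harish-Chandra, which involve neither $\Gamma$ nor $\chi$.

\begin{theorem}[{\cite[3.4.7, 3.4.12, Sections 4.2 and 8.1]{Wa}}]\label{HCthm}\leavevmode
\begin{enumerate}
\item[\rm(a)] A finitely generated $(\g,K)$-module in which every vector is $\z$-finite has finite dimensional $K$-isotypes and finite length.
\item[\rm(b)] If $\pi$ is an irreducible admissible representation, then its $(\g,K)$-module is irreducible and determines the character $f\mapsto\tr\pi(f)$.
\end{enumerate}
\end{theorem}

We use part (a) in the following well known form.

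\begin{lemma}\label{length}
The subrepresentation $W$ generated by finitely many elements of $\Vfin$ is admissible, and chains of subrepresentations of $W$ have bounded length.
\end{lemma}

\begin{proof}
Let $M\subset\Vfin$ be the $(\g,K)$-module generated by these elements. For $v\in M$ and $w\in M^\perp$, the function $g\mapsto(R(g)v,w)$ is right $K$-finite and $\z$-finite. It is therefore real analytic, being annihilated by a non-constant polynomial in the elliptic operator $\Omega-2\Omega_K$, where $\Omega$ and $\Omega_K$ are the Casimir elements of $G$ and $K$ for the Killing form of $\g$. All its derivatives vanish at $1$, so it is zero. Hence $W=\overline M$.

By Theorem \ref{HCthm}(a), the dense subspace $M(\tau)$ of $W(\tau)$ is finite dimensional. So $W$ is admissible and $W_K=M$. Finally, $M$ has finite length, and every subrepresentation is the closure of its $K$-finite vectors.
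\end{proof}

\begin{proposition}\label{filtration}
There is a sequence of subrepresentations $0=V_0\subset V_1\subset\dots$ with dense union in $H$ such that every $V_i/V_{i-1}$ is irreducible and admissible.
\end{proposition}

\begin{proof}
Since $H$ is separable, $\Vfin$ contains a sequence $v_1,v_2,\dots$ that is dense in $\Vfin$. Let $W_n$ be the subrepresentation generated by $v_1,\dots,v_n$, and let $W_0=0$. The closure of $\bigcup_nW_n$ contains $\Vfin$, so it equals $H$ by Proposition \ref{enough}. By Lemma \ref{length}, each proper inclusion $W_{n-1}\subset W_n$ refines to a finite chain with irreducible admissible quotients. Concatenate these chains.
\end{proof}

\begin{definition}
Given such a filtration, let $R_i$ be the representation on $V_i/V_{i-1}$. For $\pi\in\Gadm$, let $N_{\Gamma,\chi}(\pi)$ be the number of indices $i$ for which $R_i$ lies in the class $\pi$.
\end{definition}

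The trace formula will be proved for every such filtration. The next proposition shows that the choice does not affect the multiplicities.

\begin{proposition}\label{unique}
Every filtration as in Proposition \ref{filtration} satisfies $\bigcup_i(V_i)_K=\Vfin$. The numbers $N_{\Gamma,\chi}(\pi)$ do not depend on the filtration.
\end{proposition}

\begin{proof}
Let $W\subset H$ be an admissible subrepresentation and $F$ a finite sum of its $K$-isotypes. The operators $R(f_r)$ preserve $F$ and tend to the identity on $F$ as $r\to0$. So one of them, say $A$, is invertible on $F$, and $F\subset\Vfin$ by Lemma \ref{root}. As $A$ is compact and $\bigcup_iV_i$ is dense, the norm of $A$ on $H/V_i$ tends to zero. Once this norm is smaller than the modulus of every eigenvalue of $A|_F$, the image of $F$ in $H/V_i$ must vanish. Thus $W_K\subset\Vfin\cap\bigcup_iV_i$.

Applying this to each $V_i$, and to the subrepresentation generated by any $v\in\Vfin$, gives the first claim. By Theorem \ref{HCthm}(b) and the Jordan--H\"older theorem, $N_{\Gamma,\chi}(\pi)$ is then the supremum of the multiplicities of $\pi$ in the finitely generated submodules of $\Vfin$.
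\end{proof}

\begin{remark}\label{volterra}
The following example, which is not used in the proof, shows that compactness of the operators $R(f)$ cannot replace the bound \eqref{B}. The fractional integrals $J^s$, $\operatorname{Re}s>0$, form a holomorphic semigroup of compact operators on $L^2(0,1)$ with a strongly continuous boundary group $J^{it}$ \cite[Section 23.16]{HP}. As $s\to+\infty$, the norm of $J^s$ decays faster than any exponential. So the generator $L$ has compact resolvent and empty spectrum, and $\int h(t)J^{it}\,dt$ is compact for $h\in C_c^\infty(\mathbb R)$.

Let the Borel subgroup $MAN$ of $\SL_2(\mathbb R)$ act through $A\cong\mathbb R$ by $J^{it}$, and induce. The result is a $K$-unitary representation on $L^2(K/M,L^2(0,1))$. Test functions act by continuous kernels whose values are compact operators, so they act compactly. But the Casimir element acts pointwise by a quadratic polynomial in $L$, and so it has no eigenvector.
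\end{remark}

\section{The trace formula}

\begin{definition}
For $\gamma\in\Gamma$ let $\Gamma_\gamma$ and $G_\gamma$ be its centralizers in $\Gamma$ and $G$. Then $G_\gamma$ is unimodular and $\Gamma_\gamma$ is a lattice in it \cite[Section 9.3]{DE}. We fix a Haar measure on $G_\gamma$ and use the quotient measure to define the \emph{orbital integral}
\[
 \mathcal O_\gamma(f)=\int_{G_\gamma\backslash G}f(x^{-1}\gamma x)\,dx .
\]
\end{definition}

\begin{theorem}\label{main}
The multiplicities $N_{\Gamma,\chi}(\pi)$ are finite. For every $f\in C_c^\infty(G)$, the operator $R(f)$ on $L^2(X,E)$ has the kernel $k_f$ and is of trace class, and
\[
 \sum_{\pi\in\Gadm}N_{\Gamma,\chi}(\pi)\tr\pi(f)
 =\tr R(f)
 =\sum_{[\gamma]}\vol(\Gamma_\gamma\backslash G_\gamma)\,\mathcal O_\gamma(f)\tr\chi(\gamma).
\]
The left hand sum converges absolutely. The right hand sum runs over the conjugacy classes of $\Gamma$ and has only finitely many non-zero terms.
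\end{theorem}

\begin{proof}
Proposition \ref{kernel} gives the kernel and the trace class property. Only finitely many $\gamma$ contribute to $k_f(x,x)$ for $x\in D$. We may therefore sort the terms by conjugacy classes and unfold:
\begin{align*}
 \tr R(f)&=\int_X\sum_{\gamma\in\Gamma}f(x^{-1}\gamma x)\tr\chi(\gamma)\,dx\\
 &=\sum_{[\gamma]}\tr\chi(\gamma)\int_X\sum_{\sigma\in\Gamma_\gamma\backslash\Gamma}f\big((\sigma x)^{-1}\gamma\,\sigma x\big)\,dx\\
 &=\sum_{[\gamma]}\tr\chi(\gamma)\int_{\Gamma_\gamma\backslash G}f(x^{-1}\gamma x)\,dx\\
 &=\sum_{[\gamma]}\vol(\Gamma_\gamma\backslash G_\gamma)\,\mathcal O_\gamma(f)\tr\chi(\gamma).
\end{align*}

For the spectral side, take a filtration as in Proposition \ref{filtration}. Then $H$ is the orthogonal Hilbert sum of the spaces $V_i\cap V_{i-1}^\perp$, and the diagonal blocks of $R(f)$ are the operators $R_i(f)$. An orthonormal basis adapted to this sum gives, by \eqref{norms},
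\[
 \tr R(f)=\sum_{i\ge1}\tr R_i(f),\qquad\sum_{i\ge1}|\tr R_i(f)|\le\|R(f)\|_1 .
\]
By Theorem \ref{HCthm}(b), the term $\tr R_i(f)$ depends only on the class of $R_i$. If a class $\pi$ occurs, Proposition \ref{key} provides a bump $h$ with $\tr\pi(h*h)\ne0$, and the last inequality for $h*h$ shows that $N_{\Gamma,\chi}(\pi)$ is finite. Collecting the terms of each class completes the proof.
\end{proof}

\end{document}
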